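\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[top=0.8in, bottom=0.9in, left=0.9in, right=0.9in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\begin{document}

\title{Unweighted Hitting Set for Line-Constrained Disks\\ by Two Linear Scans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $P$ be a set of $n$ points and $S$ a set of $m$ disks in the plane. Suppose that a line separates $P$ from the disk centers, and that any two disk boundaries meet at most once on the side of $P$. Liu and Wang (MFCS 2024) proved that a smallest subset of $P$ hitting every disk can be found in $O(m\log^2 n+(n+m)\log(n+m))$ time, and deduced the same bound for disks centered on a line. Their proof combines a long exchange argument with several geometric data structures. We give a short, self-contained proof of a stronger bound. After sorting the points and the disks, two linear scans find an optimal solution with at most $2(n+m)$ point-in-disk tests. The total time is $O(n\log n+m\log m)$. The algorithm uses only arrays and needs no general position assumption.
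\end{abstract}

\section{Introduction}
\label{sec:intro}

A point \emph{hits} a disk if it lies in the disk, and \emph{misses} it otherwise. For a set $P$ of $n$ points and a set $S$ of $m$ disks in the plane, a \emph{hitting set} is a subset of $P$ with a point in every disk of $S$. Finding a smallest one is NP-hard in general (see the references in~\cite{LW24}).

This paper concerns the \emph{line-separable single-intersection} case: a line $\ell$ separates $P$ from the disk centers, and any two disk boundaries meet at most once on the side of $P$. It includes the \emph{line-constrained} case, in which the centers lie on $\ell$ and the points are arbitrary. The main theorem of Liu and Wang~\cite{LW24} solves the line-separable single-intersection case in $O(m\log^2n+(n+m)\log(n+m))$ time. We prove that theorem by a much shorter route, which also removes the term $m\log^2 n$.

\subsection{Related work}

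The algorithm of~\cite{LW24} finds the leftmost and rightmost points of $P$ in each disk, prunes every point that lies between these two but misses the disk, and then solves a 1D problem. Most of that paper shows, by two nested inductions with many cases, that the pruning preserves an optimal solution. The implementation uses a tree of Voronoi diagrams with point location, a segment tree of disk intersections, and fractional cascading. The bound improves there to $O((n+m)\log(n+m))$ for unit disks, and also when only comparisons are counted. We know of no other proof of the theorem.

For weighted points and line-constrained disks, an earlier algorithm of Liu and Wang~\cite{LW23a} takes $O((n+m)\log(n+m)+\kappa\log m)$ time, where $\kappa$ counts the intersecting pairs of disks. It represents each point by the maximal runs of consecutive disks that the point hits, and covers the list of disks by such runs. Pedersen and Wang~\cite{PW22} had used runs in a similar way for the \emph{coverage} problem, where disks are chosen to cover $P$. Unweighted coverage in the line-separable single-intersection case is solved in $O(m\log m\log n+(n+m)\log(n+m))$ time in~\cite{LW23b}, again by pruning.

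For half-planes and $m=n$, Wang and Xue~\cite{WX24} solved the coverage problem for lower half-planes in $O(n\log n)$ time, and Liu and Wang~\cite{LW25} obtained this bound for hitting arbitrary half-planes. Both algorithms single out a constant number of runs per candidate, using envelopes and ray shooting.

\subsection{Our result}

We solve the line-separable single-intersection case in $O(n+m)$ time after sorting (Theorem~\ref{thm:main}). The algorithm is greedy: it starts at the first remaining disk, picks a point that hits the longest run of consecutive disks, and repeats. The main step is to show that the rounds of this process can search \emph{disjoint} ranges of $P$, and that one backward scan finds these ranges. Geometry enters only through one fact about two disks and two points (Lemma~\ref{lem:cross}).

Several ingredients have precedents. The order of the disks is that of~\cite{LW24}, and Lemma~\ref{lem:cross} is essentially Observation~3 of its arXiv version, proved here without first removing nested disks. In matrix terms the lemma says that the incidence matrix is \emph{Slash-free}, a property studied by Hell, Huang, Lin, and McConnell~\cite{HHLM19}. Covering the disks by runs is the viewpoint of~\cite{LW23a,PW22,WX24}, and our scans resemble the column elimination used in matrix searching~\cite{AKMSW87}. The contribution of this paper is the two-scan algorithm and its analysis. No proof below relies on a cited result.

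\paragraph{\bf Related problems.}
The same algorithm handles the line-constrained case, line-separable unit disks, and lower half-planes. Exchanging the roles of points and disks also gives $O(n\log n+m\log m)$ time for coverage, which improves the bound of~\cite{LW23b} quoted above.

\paragraph{\bf Lower bound.}
As noted in~\cite{LW24}, a result of~\cite{WX24} gives an $\Omega(n\log n)$ lower bound for our problem in the algebraic decision tree model when $m=n$. Our running time, which is measured on the real RAM, matches it.

\paragraph{\bf Outline.}
Section~\ref{sec:pre} fixes notation and proves the geometric lemma. Section~\ref{sec:algo} states the algorithm, Section~\ref{sec:correct} proves it correct, and Section~\ref{sec:impl} bounds its running time and treats the related problems.

\section{Preliminaries}
\label{sec:pre}

Take $\ell$ to be the $x$-axis, with $P$ on or above it and the centers on or below it. Disks are closed. The \emph{single-intersection condition} is that the boundaries of two distinct disks have at most one common point strictly above $\ell$.

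We may assume that every disk meets $\ell$, since a disk that does not cannot be hit. A disk $s_i$ then meets $\ell$ in an interval $[l_i,r_i]$. Its part on or above $\ell$ is the region between this interval and its \emph{upper arc}. The arc is the graph of a continuous function on $[l_i,r_i]$ that is zero at the ends and positive between them.

Number the disks $s_1,\dots,s_m$ by increasing $l_i$, breaking ties by increasing $r_i$ and then arbitrarily. Write $S[i,j]=\{s_i,\dots,s_j\}$. A point \emph{hits} $S[i,j]$ if it hits all of these disks. Number the points $p_1,\dots,p_n$ by increasing $x$-coordinate, breaking ties arbitrarily. We write $p\prec q$ if $p$ precedes $q$ in this list. For points of $P$, the words ``leftmost'' and ``rightmost'' refer to this order.

\begin{lemma}\label{lem:cross}
Let $p,q\in P$, and suppose that $p$ misses $s_t$ while $q$ hits $s_t$.
\begin{enumerate}
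\item[\rm(a)] If $p\prec q$, then $q$ hits every disk after $s_t$ that $p$ hits.
\item[\rm(b)] If $q\prec p$, then $q$ hits every disk before $s_t$ that $p$ hits.
\end{enumerate}
\end{lemma}

\begin{proof}
A counterexample to either statement gives disks $s_i,s_j$ and points $a,b\in P$ with
\begin{equation}\label{eq:pattern}
i<j,\qquad a\prec b,\qquad a\in s_j\setminus s_i,\qquad b\in s_i\setminus s_j.
\end{equation}
Then $l_i\le l_j\le x(a)\le x(b)\le r_i$, where $x(\cdot)$ is the $x$-coordinate. So the upper arc $\gamma$ of $s_i$ has points $a'$ and $b'$ on the vertical lines through $a$ and $b$.

On or above $\ell$, moving straight up increases the distance to the center of $s_j$. Since $a\notin s_i$, the point $a'$ is strictly below $a$, and hence in the interior of $s_j$. Since $b\in s_i$, the point $b'$ is at or above $b$, and hence outside $s_j$. Thus $\gamma$ meets the boundary of $s_j$ strictly between $a'$ and $b'$.

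If $l_i<l_j$, the left end of $\gamma$ is outside $s_j$, so $\gamma$ also meets that boundary strictly between its left end and $a'$. Both intersections are strictly above $\ell$, contrary to the single-intersection condition. If $l_i=l_j$, then $r_i\le r_j$. The left end of $\gamma$ is now on the boundary of $s_j$, and the right end is in $s_j$, which forces a further intersection after $b'$. Two distinct circles cannot share three points, so this case is impossible too. \qed
\end{proof}

\section{The algorithm description}
\label{sec:algo}

Algorithm~\ref{alg:main} has two steps.

\begin{enumerate}
\item A backward scan assigns to each disk $s_i$ a point $p_{\beta(i)}$ that hits it. The scan keeps its current point for as long as possible, and moves left when that point misses a disk.

\item A forward scan works in \emph{rounds}. A round that starts at $s_i$ tries the points with indices in $(w,\beta(i)]$ from right to left, where $w$ is the upper end of the previous round's range. Each point advances a pointer $j$ through the disks until it misses one. The round selects the last point that advanced $j$.
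\end{enumerate}

\begin{algorithm}[ht]
\caption{A smallest hitting set for the sorted lists $p_1,\dots,p_n$ and $s_1,\dots,s_m$}
\label{alg:main}
\begin{algorithmic}[1]
\State $k\gets n$ \Comment{Step 1}
\For{$i=m$ \textbf{down to} $1$}
  \While{$k\ge1$ and $p_k\notin s_i$} $k\gets k-1$ \EndWhile
  \If{$k=0$} \Return ``no hitting set'' \EndIf
  \State $\beta(i)\gets k$
\EndFor
\State $j\gets1$; \ $w\gets0$; \ $H\gets\emptyset$ \Comment{Step 2}
\While{$j\le m$} \Comment{one round}
  \State $i\gets j$
  \For{$k=\beta(i)$ \textbf{down to} $w+1$} \label{line:for}
    \While{$j\le m$ and $p_k\in s_j$} \label{line:test}
      \State $q\gets p_k$; \ $j\gets j+1$ \label{line:advance}
    \EndWhile
  \EndFor
  \State add $q$ to $H$; \ $w\gets\beta(i)$
\EndWhile
\State \Return $H$
\end{algorithmic}
\end{algorithm}

A new point is never tested against the disks that $j$ has already passed. Lemma~\ref{lem:cross}(b) makes those tests unnecessary. The next two sections prove the following theorem, which implies the main theorem of~\cite{LW24}.

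\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points and $S$ a set of $m$ disks such that a line separates $P$ from the centers and the single-intersection condition holds. In $O(n\log n+m\log m)$ time one can find a smallest hitting set or report that none exists. After sorting, the algorithm takes $O(n+m)$ time and makes at most $2(n+m)$ point-in-disk tests.
\end{theorem}

\section{Algorithm correctness}
\label{sec:correct}

If some disk contains no point of $P$, then $k$ reaches $0$ in Step~1 and the algorithm answers correctly. Assume from now on that every disk contains a point of $P$.

\subsection{Correctness of the first step}

\begin{lemma}\label{lem:beta}
Step~1 computes indices $1\le\beta(1)\le\dots\le\beta(m)$. For each $i$ there is an index $u\ge i$ such that $p_{\beta(i)}$ hits $S[i,u]$ and is the rightmost point of $P$ in $s_u$.
\end{lemma}

\begin{proof}
The indices are monotone because $k$ never increases. For the rest we use downward induction on $i$. For $i=m$, the scan finds the rightmost point in $s_m$, and we take $u=m$.

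Let $i<m$, let $p=p_{\beta(i+1)}$, and let $u$ be the index given for $i+1$. If $p$ hits $s_i$, then $\beta(i)=\beta(i+1)$ and the same $u$ works. If $p$ misses $s_i$, then no point $q\succ p$ hits $s_i$: by Lemma~\ref{lem:cross}(a) such a point would hit $s_u$, whose rightmost point is $p$. So the scan finds the rightmost point in $s_i$, and the index $i$ itself works. \qed
\end{proof}

\subsection{Correctness of the second step}

We show that each round finds a longest possible run, although it examines only part of $P$.

\begin{lemma}\label{lem:round}
Suppose that a round starts with $j=i$ and ends with $j=i^+$. Then $i^+>i$, and the selected point hits $S[i,i^+-1]$. If $i^+\le m$, then no point of $P$ hits $S[i,i^+]$.
\end{lemma}

\begin{proof}
We use induction on the rounds. Let $w$ have its value at the start of the round. We first claim:
\begin{equation}\label{eq:claim}
\text{if $t\ge i$ and $p_k$ is the rightmost point that hits $S[i,t]$, then $k>w$.}
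\end{equation}
This is clear in the first round, where $w=0$. Otherwise the previous round started at some $i^-$, and $w=\beta(i^-)$. By induction, $p_k$ does not hit $S[i^-,i]$, so it misses some $s_v$ with $i^-\le v<i$. Suppose that $k\le w$. Then $k\le\beta(v)$, and in fact $k<\beta(v)$ because $p_{\beta(v)}$ hits $s_v$. By Lemma~\ref{lem:cross}(a), $p_{\beta(v)}$ hits $S[i,t]$. This contradicts the choice of $p_k$ and proves the claim.

\smallskip
\emph{The round makes progress.} Let $u$ be the index that Lemma~\ref{lem:beta} gives for $i$. Then $p_{\beta(i)}$ is the rightmost point that hits $S[i,u]$, so $\beta(i)>w$ by~\eqref{eq:claim}. The round therefore tries $p_{\beta(i)}$, which advances $j$ past $u$. Hence $i^+>u\ge i$.

\smallskip
\emph{The selected point hits the run.} We check that $q$ hits $S[i,j-1]$ after every execution of line~\ref{line:advance} in this round. This is clear for the first execution. At a later one, $p_k$ has just been found to hit $s_j$, and the current $q$ hits $S[i,j-1]$. Either $p_k=q$, or $p_k\prec q$ and the inner loop for $q$ stopped because $q$ misses $s_j$. In both cases $p_k$ hits $S[i,j]$, in the second by Lemma~\ref{lem:cross}(b).

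\smallskip
\emph{No point does better.} Suppose that $i^+\le m$ and that some point hits $S[i,i^+]$. Let $p_k$ be the rightmost one. Then $k>w$ by~\eqref{eq:claim}, and $k\le\beta(i)$ because $p_k$ hits $s_u$. So the round tried $p_k$. As $j$ never exceeded $i^+\le m$, the inner loop for $p_k$ stopped at a disk of $S[i,i^+]$ that $p_k$ misses, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:opt}
The output $H$ is a smallest hitting set.
\end{lemma}

\begin{proof}
Let the rounds start at $1=i_1<\dots<i_h\le m$. By Lemma~\ref{lem:round}, $H$ is a hitting set with at most $h$ points. We show that every hitting set has at least $h$ points.

Let $r<h$, and let $Q\subseteq P$ be a hitting set for $S[i_r,m]$ with leftmost point $p$. By Lemma~\ref{lem:round}, $p$ misses some $s_t$ with $i_r\le t\le i_{r+1}$. Some $q\in Q$ hits $s_t$, and $p\prec q$. By Lemma~\ref{lem:cross}(a), $q$ hits every disk after $s_t$ that $p$ hits. Hence $Q\setminus\{p\}$ is a hitting set for $S[t,m]$, and so for $S[i_{r+1},m]$.

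Starting from any hitting set for $S$, we can thus delete $h-1$ points one after another and still have a point in $s_m$. \qed
\end{proof}

\section{Algorithm implementation}
\label{sec:impl}

The points, the disks, and the values $\beta(i)$ are stored in arrays.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} takes $O(n+m)$ time and makes at most $2(n+m)$ point-in-disk tests.
\end{lemma}

\begin{proof}
In Step~1, a successful test finishes a disk and a failed test decreases $k$, so there are at most $m+n$ tests. In Step~2, a successful test increases $j$, so there are at most $m$ of them. The ranges $(w,\beta(i)]$ of different rounds are disjoint. Hence the loop in line~\ref{line:for} tries each point at most once overall, and each point causes at most one failed test. There are at most $m$ rounds, and the remaining work is constant per test, per round, and per point tried. \qed
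\end{proof}

Sorting takes $O(n\log n+m\log m)$ time. Together with Lemmas~\ref{lem:opt} and~\ref{lem:time}, this proves Theorem~\ref{thm:main}.

\paragraph{\bf The line-constrained and unit-disk cases.}
If all centers lie on $\ell$, reflect the points below $\ell$ to the upper side, as in~\cite{LW24}. This preserves all incidences. Two distinct circles centered on $\ell$ meet in at most two points, placed symmetrically about $\ell$, so Theorem~\ref{thm:main} applies. It also applies to line-separable unit disks. Indeed, the two intersection points of congruent circles are symmetric about the midpoint of the centers, so they cannot both be strictly above $\ell$.

\paragraph{\bf Lower half-planes.}
The analysis of Algorithm~\ref{alg:main} used only the absence of pattern~\eqref{eq:pattern}. Lower half-planes sorted by increasing slope also avoid it: for $i<j$, the height of the $j$th bounding line minus that of the $i$th is nondecreasing in $x$, whereas~\eqref{eq:pattern} would make it positive at $x(a)$ and negative at $x(b)$. The same time bounds follow.

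\paragraph{\bf The coverage problem.}
In the point--disk incidence matrix, pattern~\eqref{eq:pattern} is the submatrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which equals its transpose. We may therefore discard the disks that do not meet $\ell$ and run Algorithm~\ref{alg:main} with the roles of points and disks exchanged. In each of the settings above, this finds a smallest subset of $S$ covering $P$ in $O(n\log n+m\log m)$ time.

\end{document}
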